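\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\def\cA{{\cal A}}
\def\cM{{\cal M}}
\def\cS{{\cal S}}
\def\sC{{\sf C}}
\def\sH{{\sf H}}
\def\sP{{\sf P}}
\def\sinel{s_{\rm in}}
\def\Rin{R_{\rm in}}

\begin{document}

\title{two-pion form factor and inelastic $\pi\pi$ scattering:\\
an exact factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The two-pion vector form factor is written exactly as $F=K\,\Theta$, where the
strong function $\Theta$ depends only on the $\pi\pi$ phase shift and
inelasticity. This function is analytic, unlike the on-shell factor proposed by
Robilotta, and includes absorption, unlike the Omn\`es function. It follows from
a positive definite linear equation, which also solves the inverse problem of
the two-potential formalism. Under a growth condition, the data determine a
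unique ghost-free background phase and a unique absorptive potential $v$, and
these reproduce the data exactly. The weak kernel $K$ has no singularities other
than the bare poles and the inelastic cut of $v$. Its spectral function is that
of $v$ multiplied by a real function, restricted by one inequality which is both
necessary and sufficient. The factorization extends to any number of measured
channels, with arbitrary left-hand cuts and arbitrary unmeasured channels. It
thus generalizes the production formula of the most recent coupled-channel
analysis, in which left-hand cuts are excluded. All results are analytic and no
fit is performed.
\end{abstract}

\maketitle

\section{motivation}

The two-pion vector form factor $F$ is measured in $\tau\to\pi\pi\nu$ and
$e^+e^-\to\pi\pi$, up to energies at which many inelastic channels are
open~\cite{Belle,Bonn}. Much of its structure comes from final state
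interactions, which are also observed in $\pi\pi$ scattering and reappear in
heavy-meson decays. It is therefore useful to know how much of $F$ follows from
the $P$-wave phase shift $\delta$ and inelasticity $\eta$ alone.

Robilotta~\cite{Rob} proposed to factor out a strong function read directly from
these data, leaving only a weak kernel to be modeled. His function can be
written as
\begin{equation}
\Theta_{\rm on}=\tfrac12\left(1+\eta\,e^{2i\delta}\right).
\label{on}
\end{equation}
It retains just the on-shell part of the pion loop. As a result, it carries the
left-hand cut of the scattering amplitude, which is absent from $F$ and has to be
canceled by the kernel. The inelastic part of that kernel is left to a model.

Analytic treatments start from the Omn\`es function~\cite{Omnes}, which does not
contain $\eta$. Inelastic effects are then described by a conformal
polynomial~\cite{CHS} or by a source term which must be supplied~\cite{PT}.
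They can also be bounded, either at each energy~\cite{EL} or by combining the
elastic phase with a dispersive integral~\cite{bounds}. In the two-potential
approach of Hanhart~\cite{Han}, one chooses an elastic background phase and fits
a resonance potential. That work could not reproduce some of the data on $\eta$,
and left open whether the model or the data were at fault. The most complete
version of the approach, by Chanturia, Heuser, Hanhart, Hoferichter and
Kubis~\cite{Bonn}, has seven channels. It excludes left-hand cuts in order to
avoid a coupled Muskhelishvili--Omn\`es problem~\cite{MO}, and its authors
identify this as a key limitation.

The present work shows that the program of Ref.~\cite{Rob} can be carried out
without approximation. The background and the potential are calculated from
$\delta$ and $\eta$, and so is an analytic strong function. All kernels
compatible with analyticity and unitarity are then determined. No assumption is
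made about left-hand cuts, or about the number and nature of the inelastic
channels.

Several ingredients are old. The integral equation has the $N/D$
form~\cite{ND}, and the bare poles are those of Castillejo, Dalitz and
Dyson~\cite{CDD}. The linear fractional relation between amplitude and potential
follows the pattern of the Nevanlinna and Adamyan--Arov--Krein formulae of
interpolation theory, a subject applied to partial waves by Nenciu~\cite{AAK}.
An inverse problem with absorption was solved for rank-one separable potentials
in Ref.~\cite{LM}. Positive matrices built from amplitudes, form factors and
spectral functions are used in Ref.~\cite{KKP}. To my knowledge, the inversion
and the factorization given below are new.

The main results are stated in Sect.~\ref{vertex}. Their relation to tree-level
models is discussed in Sect.~\ref{tree}, and coupled channels are treated in
Sect.~\ref{coupled}. Conclusions follow in Sect.~\ref{conc} and the proofs are
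collected in four Appendices.

\section{vertex and strong function}
\label{vertex}

With $s_0=4M_\pi^2$ and $\rho=(1-s_0/s)^{3/2}$, the $P$-wave amplitude and its
absorption are
\begin{equation}
T=\frac{\eta\,e^{2i\delta}-1}{2i\rho}\,,\qquad
\omega=\Im T-\rho\,|T|^2=\frac{1-\eta^2}{4\rho}\,.
\label{T}
\end{equation}
Functions on the cut $s>s_0$ are taken on its upper rim, and relations there
hold almost everywhere. Integrals run over the cut unless limits are shown.

Unitarity involves three sums over inelastic states $X$, with phase space
included: $\omega=\sum|T_X|^2$, $\Rin=\sum|F_X|^2$ and
$\Delta_F=\sum T_X^*F_X$. Hence~\cite{EL}
\begin{equation}
|\Delta_F|^2\le\omega\,\Rin\,,\qquad \Delta_F=\Im F-\rho\,T^*F\,.
\label{unit}
\end{equation}
For $\omega=0$, this is Watson's theorem. If the states $X$ are unknown,
unitarity at a given energy implies nothing more. Indeed, equality is realized
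by two channels with $S_{12}=i\sqrt{1-\eta^2}$ and $S_{22}=S_{11}^*$, and any
excess in $\Rin$ by a third channel decoupled from the pions.

The total spectral function $R=\rho|F|^2+\Rin$ is four times the isovector
$e^+e^-$ ratio. It defines
\begin{equation}
\Pi(s)=\frac{s}{\pi}\int dx\,\frac{R(x)}{x\,(x-s)}\,,\qquad
\chi=\Pi'(0)<\infty\,.
\end{equation}
Let $\cA$ be the class of functions with a representation
\begin{equation}
f(s)=f(0)+\frac{s}{\pi}\int dx\,\frac{\Im f(x)}{x\,(x-s)}\,,\qquad
f(0)\ \mbox{real},\qquad \int\frac{dx}{x^2}\,(\Im f)^2<\infty\,.
\label{class}
\end{equation}
A form factor is called {\em admissible} for a given $\chi$ if it belongs to
$\cA$ and obeys Eq.~(\ref{unit}) for some $\Rin\ge0$ yielding that $\chi$. For
bounded $T$, the last condition in Eq.~(\ref{class}) is automatic, because
$(\Im F)^2\le R\,\Im T$.

The amplitude $T$ is assumed to be bounded on the cut, elastic up to some
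$\sinel>s_0$, and continuous from $s_0$ up to some $s_m\ge\sinel$. At high
energies, one of the following conditions is required:
\begin{itemize}
\item[(a)] $s_m$ is finite and $\omega$ exceeds a positive constant for $s>s_m$;
\item[(b)] $s_m=\infty$, $T\to0$, and $\omega>0$ on a set of positive measure.
\end{itemize}
Data which stop at $s_m$ need not be extrapolated. All that is known beyond this
point is $R\ge\rho|F|^2$. The replacement
\begin{equation}
(\rho,\,T)\ \longrightarrow\ (\rho/2,\ i/\rho)\qquad\mbox{for }s>s_m
\label{window}
\end{equation}
gives $\omega=1/(2\rho)$ and $\Delta_F=iF^*/2$, so that Eq.~(\ref{unit}) becomes
exactly that inequality. Condition (a) then holds, and what follows applies to
the modified $\rho$ and $T$.

The strong function $\Theta$ is defined, together with three other functions of
the class $\cA$, by the linear conditions
\begin{equation}
\begin{aligned}
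\Theta&=N+T\,B\,, &\ \Im B&=\rho\,N\,, &\ \Theta(0)&=1\,, &\ B(0)&=0\,,\\
\Psi&=N_A+T\,A\,, &\ \Im A&=\rho\,N_A\,, &\ \Psi(0)&=0\,, &\ A(0)&=1\,,
\end{aligned}
\label{pairs}
\end{equation}
where $N$ and $N_A$ are real on the cut. Equation~(\ref{on}) corresponds to the
approximation $N\to1$, $B\to i\rho$. The exact $N$ obeys
\begin{eqnarray}
N(s)&=&1+\frac{s}{\pi}\int dx\,\frac{L(x)-L(s)}{x-s}\,\frac{\rho(x)N(x)}{x}\,,
\label{Neq}\\
L(s)&=&\Re T(s)-\frac{s}{\pi}\int dx\,\frac{\Im T(x)}{x\,(x-s)}\,,
\label{L}
\end{eqnarray}
with principal values understood. The driving term $L$ represents the left-hand
cut. It is evaluated on the physical cut, from the data, and no analytic
continuation is needed.

\medskip\noindent
{\bf Result 1 (inversion).} {\em Equations~(\ref{pairs}) have exactly one
solution. The function $\Theta$ has no zeros off the cut, and the potential
$v=\Psi/\Theta$ satisfies
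\begin{equation}
v(s)=s\int\frac{d\mu(x)}{x\,(x-s)}\,,\qquad \Im v=\frac{\omega}{|\Theta|^2}\,,
\label{v}
\end{equation}
with $\mu\ge0$ and $\int d\mu/x^2<\infty$. Below $\sinel$, the measure $\mu$
consists of isolated point masses. The functions $\Omega=1/A$ and $\Sigma=B/A$
are the Omn\`es function and the self-energy of a real phase $\tilde\delta$,
\begin{equation}
\Omega=\exp\left[\frac{s}{\pi}\int dx\,\frac{\tilde\delta(x)}{x\,(x-s)}\right],
\qquad
\Sigma=\frac{s}{\pi}\int dx\,\frac{\rho\,|\Omega|^2}{x\,(x-s)}\,,
\label{Om}
\end{equation}
and one has
\begin{equation}
T=\frac{e^{i\tilde\delta}\sin\tilde\delta}{\rho}+\frac{\Omega^2\,v}{1-v\Sigma}\,,
\qquad
\Theta=\frac{\Omega}{1-v\Sigma}\,.
\label{two}
\end{equation}
No other $(\tilde\delta,v)$, with $v(0)=0$ and with $1/\Omega$, $\Sigma/\Omega$,
$\Theta$ and $v\Theta$ in $\cA$, reproduces $T$ in this way.}
\medskip

Equation~(\ref{two}) has the two-potential form of Ref.~\cite{Han}, with the
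inelastic channels absorbed into $v$, in the manner of Feshbach~\cite{Fesh}. This
structure therefore excludes no data satisfying the hypotheses above. Any
restriction comes from a particular choice of background and potential. The
second term of $T$ equals $\Psi/A$ and is analytic off the cut. Thus the
background has the same left-hand singularities as $T$, and no ghosts. The growth
condition removes the freedom of moving resonances into the background. For
instance, a phase $\tilde\delta\to\pi$, as in Ref.~\cite{Han}, gives
$1/\Omega\sim s$, which is outside $\cA$.

\medskip\noindent
{\bf Result 2 (factorization).} {\em Let $\chi_0=B'(0)$, which is positive. A
form factor is admissible if and only if
\begin{equation}
F=K\,\Theta\,,\qquad K(s)=F(0)+s\int\frac{\kappa(x)\,d\mu(x)}{x\,(x-s)}\,,
\label{K}
\end{equation}
for a real function $\kappa$ such that
\begin{equation}
\chi_0\,F(0)^2+\int\frac{d\mu}{x^2}\,\kappa^2\ \le\ \chi\,.
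\label{sum}
\end{equation}
Moreover, with $G=\Theta B$, the matrix
\begin{equation}
\cS=\begin{pmatrix} v & K\\ K & \Pi-K^2G\end{pmatrix}
\label{S}
\end{equation}
has a non-negative imaginary part in the upper half-plane.}
\medskip

The entries of $\cS$ play the roles of the two-pion irreducible potential, vertex
and vacuum polarization. They are defined here without reference to diagrams. The
kernel has neither a left-hand nor an elastic cut, and
\begin{equation}
\Im K=\kappa\;\frac{1-\eta^2}{4\rho\,|\Theta|^2}\,.
\end{equation}
Every $\kappa$ obeying Eq.~(\ref{sum}) is compatible with the same scattering
data, so these data never have to be fitted again. The subtraction point plays no
special role in the proofs. It can be moved to spacelike $s$, where $\chi$ is
known from perturbative QCD.

\section{tree-level kernel}
\label{tree}

Setting $F(0)=1$ and splitting $\mu$ at $\sinel$, one obtains
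\begin{equation}
v=\sum_l\frac{g_l^2\,s}{m_l^2-s}+v_{\rm in}\,,\qquad
K=1+\sum_l\frac{c_l\,s}{m_l^2-s}+K_{\rm in}\,.
\label{poles}
\end{equation}
The bare masses $m_l$ and the couplings $g_l$ are fixed by scattering, and the
poles of $K$ are canceled by zeros of $\Theta$. The real numbers
$c_l=g_l^2\,\kappa(m_l^2)$ belong to the weak vertex. Dropping $K_{\rm in}$ gives
a tree-level kernel, whose error is now under control. For real $t<\sinel$, the
Schwarz inequality yields
\begin{equation}
K_{\rm in}(t)^2\le t^2\,v_{\rm in}'(t)
\left[\chi-\chi_0-\sum_l\frac{c_l^2}{g_l^2\,m_l^2}\right].
\label{err}
\end{equation}
This holds throughout the elastic region. It cannot be improved, since it is
saturated by $\kappa\propto x/(x-t)$ on $x\ge\sinel$.

By the same argument, the admissible values of $F(t)$ at real $t<s_0$ fill the
interval with end points
\begin{equation}
\Theta(t)\left[1\pm|t|\sqrt{(\chi-\chi_0)\,v'(t)}\right].
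\end{equation}
Thus $\Theta$ is the prediction with the smallest worst-case error, at all these
points simultaneously. The choice $s_m=\sinel$ in Eq.~(\ref{window}) corresponds
to the bounds based on Watson's theorem~\cite{bounds}. A larger $s_m$ adds the
non-negative term $\int_{\sinel}^{s_m}dx\,|\Delta_F|^2/(\pi\omega x^2)$ to the
quantity bounded by $\chi$.

The elastic limit can be solved in closed form. Let $\eta\equiv1$, and let
$\delta$ be H\"older continuous and tend to $\pi$, with an Omn\`es function
$\Omega_\delta$ which behaves as $1/s$. The results above still apply, as shown
in App.~\ref{appB}. The ratio $F/\Omega_\delta$ is entire, and Eq.~(\ref{class})
limits it to $1+\alpha s$. The smallest $\chi$ allowed for this form factor is
$I_{-2}+2\alpha I_{-1}+\alpha^2I_0$, where
$I_k=\int dx\,x^k\rho\,|\Omega_\delta|^2/\pi$. By Result 2, $\Theta$ minimizes
this expression. Hence
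\begin{equation}
\Theta=\left(1-\frac{s}{m_0^2}\right)\Omega_\delta\,,\qquad
K=1+\frac{c\,s}{m_0^2-s}\,,\qquad m_0^2=\frac{I_0}{I_{-1}}\,.
\end{equation}
This $K$ has the form of the tree-level kernel of Ref.~\cite{Rob}, with
$c=F_VG_V/F^2$ in the notation used there. Once the strong function is corrected,
that form is the general elastic solution, and its bare mass is given by the
phase shift.

Another simple case is an amplitude without a left-hand cut. Then $L$ is
constant, $N=1$, and
\begin{equation}
\Theta=1+T\,J\,,\qquad J(s)=\frac{s}{\pi}\int dx\,\frac{\rho(x)}{x\,(x-s)}\,,
\label{noL}
\end{equation}
which is the production formula of the dispersive $P$-vector
approach~\cite{Pvec}. As a check, take $T=g^2/(m^2-s-g^2J)$, with no bound state.
Equations~(\ref{pairs}) are solved by $B=J$, $A=1-g^2J/m^2$,
$\Theta=(m^2-s)\,T/g^2$ and $\Psi=s\,T/m^2$. One finds
$v=(g^2/m^2)\,s/(m^2-s)$, so that the bare mass is recovered from the amplitude.

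\section{coupled channels}
\label{coupled}

Suppose that $n$ channels are described by a symmetric matrix $T$. The phase
space $\rho$ is diagonal, with continuous entries $0\le\rho_j\le1$ which are
positive precisely above their thresholds. As in any coupled Omn\`es problem, $T$
must be given, and obey unitarity, from the lowest threshold $s_0$ upwards. All
other channels enter only through $\omega=\Im T-T^*\rho\,T\ge0$. The form factor
is now a vector, $R=F^\dagger\rho F+\Rin$, and Eq.~(\ref{unit}) becomes
\begin{equation}
W=\begin{pmatrix}\omega&\Delta_F\\ \Delta_F^\dagger&\Rin\end{pmatrix}\ge0\,,
\qquad \Delta_F=\Im F-T^*\rho\,F\,.
\label{W}
\end{equation}
The hypotheses on $T$ are the same, with inequalities understood in the matrix
sense. Equation~(\ref{window}) can be used for any $s_m$ above the $n$
thresholds.

\medskip\noindent
{\bf Result 3.} {\em Equations~(\ref{pairs}), read for $n\times n$ matrices, have
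exactly one solution, and $N$ obeys Eq.~(\ref{Neq}). The matrix $\Theta$ is
invertible off the cut. The potential $v=\Theta^{-1}\Psi$ has the integral
representation~(\ref{v}), with a real symmetric matrix measure $\mu\ge0$ which
consists of isolated point masses below $\sinel$. A vector $F$ is admissible if
and only if
\begin{equation}
F=\Theta\,K\,,\qquad K=F(0)+s\int\frac{d\mu\;\kappa}{x\,(x-s)}\,,
\label{Kn}
\end{equation}
for a real vector function $\kappa$ such that
\begin{equation}
F(0)^T\chi_0\,F(0)+\int\frac{\kappa^T d\mu\;\kappa}{x^2}\le\chi\,,\qquad
\chi_0=B'(0)>0\,.
\label{sumn}
\end{equation}}

Here $\sinel$ is the first threshold outside the $n$ channels. The analysis of
Ref.~\cite{Bonn} uses the matrix form of Eq.~(\ref{noL}), acting on a source made
of bare poles. Result 3 shows how to include left-hand cuts: the factor $1+TJ$ is
replaced by $N+TB$. Below $\sinel$, the singularities of the source are still
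bare poles, which are now determined by $T$. Omitted channels add the continuum
part of Eq.~(\ref{Kn}).

If $\omega$ vanishes at all energies, one is dealing with the classical
Muskhelishvili--Omn\`es problem~\cite{MO}. Result 3 needs neither this closure of
the channel space nor, in case (a), any asymptotic condition on the phases.
Furthermore, the equation for $N$ is symmetric and positive definite. Projections
on any complete set of trial functions therefore converge, and the solution is
stable under uniformly small changes of $T$. These properties are proved in
App.~\ref{appB}.

\section{conclusion}
\label{conc}

The separation of the two-pion form factor into a weak kernel and an empirical
strong function can be made exact. The on-shell factor $1+i\rho T$ has to be
replaced by $\Theta=N+TB$. The same linear problem yields the background phase
and the absorptive potential, which in previous work had to be chosen or fitted.
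The kernel inherits its poles and its cut from that potential, and the only
remaining freedom is the real function $\kappa$, limited by Eq.~(\ref{sum}). The
factorization also holds for coupled channels with left-hand cuts.

No numerical evaluation has been made, so nothing is claimed about the quality of
fits or the size of the bound~(\ref{err}) for actual data. Sufficiency in Results
2 and 3 refers to the constraints stated. Information on the unmeasured channels,
or on the asymptotic behavior in QCD, can restrict $\kappa$ further. Production
amplitudes with left-hand cuts of their own, as in three-body decays, are not
covered.

\appendix

\section{dispersion integrals}
\label{appA}

Standard properties of Hardy spaces are taken from Ref.~\cite{Duren}. For a real
$g\in L^2(s_0,\infty)$, the transform $\sC g(s)=\int dx\,g(x)/[\pi(x-s)]$ belongs
to $H^2$ of the upper half-plane. Its boundary value is $\sH g+ig$, where the
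Hilbert transform $\sH$ is an antisymmetric isometry of $L^2(\mathbb R)$. Every
$H^2$ function which is real for $x<s_0$ has this form. Thus $f\in\cA$ means that
$f(0)$ is real and $\hat f=[f-f(0)]/s$ is such a transform. Equivalently,
$f/(s+is_0)\in H^2$ and $f$ is real for $x<s_0$.

A complex $u\in L^2(s_0,\infty)$ is the boundary value of a transform if and only
if $\sP u\equiv\Re u-\sH\Im u$ vanishes on the cut. The antisymmetry of $\sH$
gives
\begin{equation}
\int dx\;g\;\sP u=\int dx\;\Im\,(u\;\sC g)\,.
\label{A1}
\end{equation}

For $f,h\in\cA$, the product $\hat f\hat h$ is in $H^1$. It is therefore the
transform of its imaginary part, and this imaginary part has zero integral.
Expanding $fh$, one finds
\begin{equation}
(fh)(s)=(fh)(0)+\frac{s}{\pi}\int dx\,\frac{\Im\,(fh)}{x\,(x-s)}\,,
\label{A2}
\end{equation}
where the integral converges absolutely.

A matrix function is called Herglotz if it is analytic, with a non-negative
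imaginary part, in the upper half-plane. If it is also symmetric, and real and
analytic for $s<s_0$, then~\cite{GT}
\begin{equation}
M(s)=M(0)+C\,s+s\int\frac{d\sigma(x)}{x\,(x-s)}\,,
\label{A3}
\end{equation}
with real symmetric $C\ge0$ and $\sigma\ge0$, and $\int d\sigma/x^2<\infty$. The
last term is $o(|s|)$ for $s\to-\infty$.

\section{linear problem}
\label{appB}

This Appendix and the next hold for any $n$. A {\em pair} $(\theta,b)$ consists
of two vectors with entries in $\cA$, such that $N=\theta-Tb$ is real and
$\Im b=\rho N$ on the cut. The columns of $(\Theta,B)$ and $(\Psi,A)$ are pairs.
It must be shown that there is exactly one pair with given real $\theta(0)$ and
$b(0)$.

Write $N=x\nu$. Then $\hat b=\sC\rho\nu$ and $\hat\theta=\nu+T\hat b-g$, where
$g=[\theta(0)-Tb(0)]/x$ is in $L^2$. The condition $\sP\hat\theta=0$ reads
\begin{equation}
\nu+\sP\,(T\,\sC\rho\nu)=\sP g\,.
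\label{B1}
\end{equation}
This is an equation in the real Hilbert space with norm
$\|\nu\|^2=\int dx\,\nu^T\rho\,\nu/\pi$. Where a channel is closed, it simply
defines the corresponding component of $\nu$. Since $T$ and $\rho$ are bounded,
any solution lies in $L^2$ and yields a pair.

By Eq.~(\ref{A1}), the operator in Eq.~(\ref{B1}) has the bounded symmetric form
\begin{equation}
E(\nu',\nu)=\frac1\pi\int dx\left[\nu'^T\rho\,\nu
+\Im\,(\hat b'^{\,T}\,T\,\hat b)\right].
\label{B2}
\end{equation}
Using $\Im\hat b=\rho\nu$, one has
$\Im(\hat b^TT\hat b)=2\Re(\nu^T\rho\,T\hat b)+\hat b^\dagger(\Im T)\,\hat b$.
With $\Im T=T^*\rho T+\omega$, this gives
\begin{equation}
E(\nu,\nu)=\frac1\pi\int dx\left[(\nu+T\hat b)^\dagger\rho\,(\nu+T\hat b)
+\hat b^\dagger\omega\,\hat b\right]\ge0\,.
\label{B3}
\end{equation}
There are no zero modes. Indeed, $E(\nu,\nu)=0$ makes the $H^2$ function $\hat b$
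vanish on a set of positive measure, and hence identically.

Next, $E(\nu,\nu)\ge\gamma\|\nu\|^2$ for some $\gamma>0$. Otherwise, there would
be a weakly convergent sequence with $\|\nu_k\|=1$ and $E(\nu_k,\nu_k)\to0$. Its
limit is a zero mode, by the Schwarz inequality for $E$, and so vanishes. Thus
$\hat b_k$ is bounded in $H^2$ and tends to zero at each point of the upper
half-plane.

The matrix $T(s_0)$ is real, because $\omega$ and $\rho$ vanish there. One can
therefore write $T=T_c+T_r$ on the cut, where $T_c$ is continuous on the whole
real line, real for $x\le s_0$ and zero at infinity. The remainder $T_r$ is
absent in case (b), and is bounded and supported on $x\ge s_m$ in case (a). Its
contribution to Eq.~(\ref{B2}) is at most a constant times
$\int dx\,\hat b_k^\dagger\omega\hat b_k$, which tends to zero by
Eq.~(\ref{B3}).

The contribution of $T_c$ can be extended to the whole line, since the added
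integrand vanishes. Now $T_c$ is a uniform limit of finite sums of constant
matrices $Z$ divided by $x-z$, with non-real $z$. One has
\begin{equation}
\int_{-\infty}^{\infty}dx\,\frac{\hat b_k^TZ\,\hat b_k}{x-z}
=2\pi i\;\hat b_k(z)^TZ\,\hat b_k(z)\to0
\end{equation}
for $\Im z>0$, and the integral is zero for $\Im z<0$. So this contribution also
tends to zero. Equation~(\ref{B2}) then gives $E(\nu_k,\nu_k)\to1$, a
contradiction.

The Riesz representation theorem now provides a unique solution of
Eq.~(\ref{B1}). Its approximation in a subspace of trial functions is the
$E$-orthogonal projection of $\nu$, which converges as the subspaces become
dense. A change of $T$ with supremum norm $\epsilon<\gamma/2$ changes $E$ by at
most $2\epsilon$. For $b(0)=0$, it therefore changes $\nu$ by at most
$2\epsilon\|\nu\|/(\gamma-2\epsilon)$.

The positivity of $\omega$ in case (b) was used only to exclude zero modes. In
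the elastic case of Sect.~\ref{tree}, a zero mode would obey
$\hat b^*=e^{2i\delta}\hat b$. Then $\Omega_\delta\hat b$ would be an $H^2$
function which is real on the whole line, and so it vanishes.

To obtain Eq.~(\ref{Neq}), let $U\in\cA$ have $U(0)=0$ and $\Im U=\Im T$, so that
$T=L+U$ on the cut. By Eq.~(\ref{A2}), $\Theta-UB$ obeys a once-subtracted
dispersion relation. On the cut it equals $N+LB$, whose imaginary part is
$L\rho N$. The real part of that relation is Eq.~(\ref{Neq}).

\section{kernel and potential}
\label{appC}

For any pair and any vector $F$, substitution of $\theta=N+Tb$ and
$\Im b=\rho N$ gives
\begin{equation}
\Delta_\theta=\omega\,b\,,\qquad
\Im\,(F^Tb)=F^\dagger\rho\,\theta+\Delta_F^\dagger\,b\,.
\label{C1}
\end{equation}
For two pairs, it follows that
$\Im(\theta_1^Tb_2)=\theta_1^\dagger\rho\,\theta_2+b_1^\dagger\omega\,b_2$. The
right-hand side is real and Hermitian in the labels $1,2$, hence symmetric. By
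Eq.~(\ref{A2}), $\theta_1^Tb_2-\theta_2^Tb_1$ is constant. Therefore
$G=B^T\Theta$ and $A^T\Psi$ are symmetric, and
\begin{equation}
A^T\Theta-\Psi^TB=1\,.
\label{C2}
\end{equation}

{\em Necessity.} Let $F$ be admissible; for statements on scattering alone, take
$F=R=0$. Consider the symmetric matrix
\begin{equation}
\cM=\begin{pmatrix}
B^T\Theta & B^T\Psi & B^TF\\
\Psi^TB & A^T\Psi & A^TF\\
F^TB & F^TA & \Pi
\end{pmatrix}.
\end{equation}
On the cut, Eqs.~(\ref{W}) and (\ref{C1}) yield
\begin{equation}
\Im\cM=X^\dagger\rho\,X+Y^\dagger W\,Y\ge0\,,\qquad
X=(\Theta,\Psi,F)\,,\qquad
Y=\begin{pmatrix}B&A&0\\0&0&1\end{pmatrix}.
\label{C3}
\end{equation}
By Eq.~(\ref{A2}), $\cM$ has the form~(\ref{A3}), with $C=0$ and
$d\sigma=\Im\cM\,dx/\pi$. In particular, it is Herglotz.

The matrix $\chi_0=B'(0)=G'(0)=\int d\sigma_{11}/x^2$ is positive definite. If
$e^\dagger\chi_0e=0$, Eq.~(\ref{C3}) makes $\Theta e$ vanish above the highest
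threshold. It then vanishes identically, and $\Theta(0)=1$ gives $e=0$. It
follows that $G(s)/s=\int d\sigma_{11}/[x(x-s)]$ is positive definite for real
$s<s_0$, and has a definite imaginary part for non-real $s$. Thus $G$ is
invertible off the cut for $s\neq0$, and $\Theta$ is invertible everywhere off
the cut.

Define $v=\Theta^{-1}\Psi$ and $K=\Theta^{-1}F$. Using Eq.~(\ref{C2}), the Schur
complement of the block $G$ in $\cM$ is found to be
\begin{equation}
\cS=\begin{pmatrix}v&K\\K^T&\Pi-K^TG\,K\end{pmatrix}=Z^\dagger\cM\,Z\,,\qquad
Z=\begin{pmatrix}-v&-K\\1&0\\0&1\end{pmatrix}.
\label{C4}
\end{equation}
The second equality holds because the first block row of $\cM Z$ vanishes and the
other two form $\cS$. Hence $\cS$ is symmetric and Herglotz. It is also real and
analytic for $s<s_0$, and has a representation~(\ref{A3}). Since
$A-Bv=(\Theta^T)^{-1}$, Eq.~(\ref{C3}) gives
$\Im v=(\Theta^*)^{-1}\omega\,(\Theta^T)^{-1}$, as in Eq.~(\ref{v}).

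For $s<0$ one has $G<0$, and so
\begin{equation}
v=A^T\Psi-\Psi^TB\,G^{-1}B^T\Psi\ \ge\ A^T\Psi=o(|s|)\,.
\end{equation}
The representation of $\cS$ gives $v\le s\,C_{11}$. Thus $C_{11}=0$, and
$C_{12}=0$ by positivity. Let $\mu$ be the first diagonal block of the measure of
$\cS$. Positivity of this measure implies that its off-diagonal block is
$d\mu\,\kappa$, for some real $\kappa$, and that its last entry is at least
$\kappa^Td\mu\,\kappa$. This proves Eq.~(\ref{Kn}). Differentiating $\Pi-K^TGK$
at $s=0$, where $G=0$, gives Eq.~(\ref{sumn}).

{\em Sufficiency.} Equation~(\ref{W}) states that $\Delta_F$ lies in the range of
$\omega$ and that $\Rin\ge\Delta_F^\dagger\omega^{-1}\Delta_F$, with the inverse
taken on that range. The smallest $\chi$ allowed for $F$ is thus
$\langle F,F\rangle$, where
\begin{equation}
\langle F,F'\rangle=\frac1\pi\,\Re\int\frac{dx}{x^2}
\left[F^\dagger\rho\,F'+\Delta_F^\dagger\,\omega^{-1}\Delta_{F'}\right].
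\end{equation}
Any larger value is obtained by increasing $\Rin$.

For a real vector $e$ and $t<0$, take the pair $\theta=[\Psi-\Theta\,v(t)]\,e$,
$b=[A-B\,v(t)]\,e$. As $\theta(t)=0$, the function $F_{t,e}=s\,\theta/(s-t)$ is
in $\cA$, and $\Delta_{F_{t,e}}=x\,\omega b/(x-t)$. It is therefore admissible.
Its kernel is $s\,[v(s)-v(t)]\,e/(s-t)$, which corresponds to $F(0)=0$ and
$\kappa=x\,e/(x-t)$. The function $\Theta e$ is also admissible, with $F(0)=e$
and $\kappa=0$. For any admissible $F$, Eqs.~(\ref{C1}) and (\ref{A2}) give
\begin{eqnarray}
\langle F,\Theta e\rangle&=&F(0)^T\chi_0\,e\,,\\
\langle F,F_{t,e}\rangle&=&\frac1\pi\int dx\,\frac{\Im\,(F^Tb)}{x\,(x-t)}
=\frac{e^T[K(t)-K(0)]}{t}=\int\frac{e^Td\mu\;\kappa}{x\,(x-t)}\,.
\end{eqnarray}
Hence $\langle F,F\rangle$ equals the left-hand side of Eq.~(\ref{sumn}) for
every finite real combination of these functions.

The functions $x\,e/(x-t)$ span a dense subspace of $L^2(d\mu/x^2)$. Indeed, if
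$\kappa$ is orthogonal to all of them, the transform of $d\mu\,\kappa/x$ vanishes
for $t<0$, and so $d\mu\,\kappa=0$. Given $F(0)$ and $\kappa$, one can therefore
choose combinations $F_k$ with $F_k(0)=F(0)$ and $\kappa_k\to\kappa$. They form a
Cauchy sequence for $\langle\ ,\ \rangle$.

The Schwarz inequality bounds $|\Im F|^2$ by
$\|\Im T\|\,(F^\dagger\rho F+\Delta_F^\dagger\omega^{-1}\Delta_F)$. Applied to
differences, it shows that $\Im F_k/x$ converges in $L^2$. The limit $F$ of the
$F_k$ is thus in $\cA$, and it equals $\Theta K$ off the cut. A subsequence
converges almost everywhere on the cut, so $\Delta_F$ remains in the range of
$\omega$. By Fatou's lemma, $\langle F,F\rangle$ does not exceed the left-hand
side of Eq.~(\ref{sumn}). This proves sufficiency.

{\em Bare poles.} Take a compact interval below $\sinel$, and set
$S=1+2iT\rho$ above $s_0$ and $S=1$ below. On this interval $S$ is continuous,
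$SS^*=1$, and Eq.~(\ref{C1}) gives $\Theta=S\Theta^*$ and $\Psi=S\Psi^*$. Extend
$S$ to a continuous invertible matrix on the line, equal to $1$ at large $|x|$.
Such a matrix admits a factorization $S=V_+V_-^{-1}$~\cite{CG}. The factors and
their inverses are analytic just above and just below the axis, respectively, and
attain their boundary values locally in $L^p$ for every finite $p$. For $n=1$,
they are Omn\`es functions. The boundary values of $V_\pm^{-1}\Theta$ from the two
sides coincide on the interval and are attained in $L^1$. These functions
therefore continue each other analytically, and the same is true of
$V_\pm^{-1}\Psi$. Thus $v=(V^{-1}\Theta)^{-1}V^{-1}\Psi$ is meromorphic across the
interval, and $\mu$ has only isolated point masses there.

\section{elastic background}
\label{appD}

Here $n=1$. Equation~(\ref{C2}) gives $\Theta A=1+vG$ and $1/\Theta=A-vB$. The
product $A\Psi$ is a diagonal entry of $\cM$ and vanishes at $s=0$. Either it has
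no other zero off the cut, or $\Psi\equiv0$ and $A\Theta=1$. As $A(0)=1$, the
function $A$ has no zeros off the cut in both cases. Thus $\Omega=1/A$ and
$\Sigma=B/A$ are analytic, and
\begin{equation}
\Omega=\Theta-\Psi\Sigma=\frac{\Theta}{1+vG}\,,\qquad \Sigma=\frac{G}{1+vG}\,.
\end{equation}

With $y=(1,-\Sigma,0)^T$, one finds $y^\dagger\cM\,y=\Sigma$. So $\Sigma$ is
Herglotz, and Eq.~(\ref{C3}) gives $\Im\Sigma=\rho|\Omega|^2$ on the cut. For
real $s<s_0$, the functions $v$ and $G$ have the same sign, whence
$|\Sigma|\le|G|$ and $|\Omega|\le|\Theta|$. The measure of $G$ is absolutely
continuous and its linear term is zero. Therefore $\Sigma$ has neither a linear
term nor a point mass at $s_0$.

Now map the upper half-plane onto the unit disk. Functions of $\cA$ belong to
$H^2$ of the disk, and Herglotz functions to $H^p$ for all $p<1$~\cite{Duren}.
Hence $A\in H^2$ and $1/A=\Theta-\Psi\Sigma\in H^{1/2}$. The means of
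$(\ln|A|)^2$ over circles are then bounded, so that $\ln\Omega\in H^2$. Since
$A>0$ for $s<s_0$, one has $\ln\Omega\in\cA$. This is the first of
Eqs.~(\ref{Om}), with $\tilde\delta=\Im\ln\Omega$.

The function $w=(s-s_0)/(s+is_0)$ is bounded in the upper half-plane and obeys
$|w|^2\le2\rho$ on the cut. The boundary values of $w\Omega$ are square
integrable on the circle, because $\int dx\,\Im\Sigma/x^2<\infty$ on the cut and
$|\Omega|\le|\Theta|$ below it. By Smirnov's theorem, an $H^p$ function with
square integrable boundary values is in $H^2$. Thus $w\Omega\in H^2$ and
$w\Sigma=w\Omega B\in H^1$. The measure of $\Sigma$ then has no singular part
away from $s_0$, and the second of Eqs.~(\ref{Om}) follows.

From Eqs.~(\ref{pairs}), $T=-N_A/A+\Psi/A$. The first term is
$-\Im A/(\rho A)=e^{i\tilde\delta}\sin\tilde\delta/\rho$. The second is
$v\,\Theta\,\Omega$, with $\Theta=1/(A-vB)=\Omega/(1-v\Sigma)$. This proves
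Eqs.~(\ref{two}).

Conversely, suppose that some $(\tilde\delta,v)$ obeys Eqs.~(\ref{Om}) and
(\ref{two}) and the conditions of Result 1. Set $A=1/\Omega$, $B=\Sigma/\Omega$
and $\Psi=v\Theta$. Substitution gives
\begin{equation}
\rho\,(\Psi-TA)=\Im A\,,\qquad
\rho\,(\Theta-TB)=\rho\,\Omega+\Sigma\,\Im A=\Im B\,,
\end{equation}
where the last step uses $A^*\Im\Sigma=\rho\,\Omega$. These functions solve
Eqs.~(\ref{pairs}), and App.~\ref{appB} shows that they are the ones already
constructed.

\begin{thebibliography}{99}

\bibitem{Belle} M. Fujikawa et al. (Belle Collaboration),
Phys. Rev. D {\bf 78}, 072006 (2008).

\bibitem{Bonn} G. Chanturia, L. A. Heuser, C. Hanhart, M. Hoferichter and
B. Kubis, arXiv:2612.23140; see also the companion Letter, arXiv:2612.23117.

\bibitem{Rob} M. R. Robilotta, {\em Electro-weak $\pi\pi$ form factor and
$\pi\pi$ scattering: towards a phenomenological tool}, arXiv preprint
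(September 2015).

\bibitem{Omnes} R. Omn\`es, Nuovo Cim. {\bf 8}, 316 (1958).

\bibitem{CHS} G. Colangelo, M. Hoferichter and P. Stoffer,
JHEP {\bf 02}, 006 (2019).

\bibitem{PT} T. N. Pham and T. N. Truong, Phys. Rev. D {\bf 16}, 896 (1977).

\bibitem{EL} L. {\L}ukaszuk, Phys. Lett. B {\bf 47}, 51 (1973);
S. Eidelman and L. {\L}ukaszuk, Phys. Lett. B {\bf 582}, 27 (2004).

\bibitem{bounds} I. Caprini, Eur. Phys. J. C {\bf 13}, 471 (2000);
G. Abbas, B. Ananthanarayan, I. Caprini, I. Sentitemsu Imsong and S. Ramanan,
Eur. Phys. J. A {\bf 45}, 389 (2010).

\bibitem{Han} C. Hanhart, Phys. Lett. B {\bf 715}, 170 (2012).

\bibitem{MO} N. I. Muskhelishvili, {\em Singular Integral Equations}
(Noordhoff, 1953); B. Moussallam, Eur. Phys. J. C {\bf 14}, 111 (2000).

\bibitem{ND} G. F. Chew and S. Mandelstam, Phys. Rev. {\bf 119}, 467 (1960);
G. Frye and R. L. Warnock, Phys. Rev. {\bf 130}, 478 (1963).

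\bibitem{CDD} L. Castillejo, R. H. Dalitz and F. J. Dyson,
Phys. Rev. {\bf 101}, 453 (1956).

\bibitem{AAK} V. M. Adamyan, D. Z. Arov and M. G. Krein,
Funct. Anal. Appl. {\bf 2}, 269 (1968);
G. Nenciu, Nucl. Phys. B {\bf 53}, 584 (1973).

\bibitem{LM} J. T. Londergan and E. J. Moniz, Phys. Lett. B {\bf 45}, 195 (1973).

\bibitem{KKP} D. Karateev, S. Kuhn and J. Penedones, JHEP {\bf 07}, 035 (2020).

\bibitem{Fesh} H. Feshbach, Ann. Phys. {\bf 5}, 357 (1958).

\bibitem{Pvec} I. J. R. Aitchison, Nucl. Phys. A {\bf 189}, 417 (1972);
J. L. Basdevant and E. L. Berger, Phys. Rev. D {\bf 16}, 657 (1977).

\bibitem{Duren} P. L. Duren, {\em Theory of $H^p$ Spaces}
(Academic Press, 1970).

\bibitem{GT} F. Gesztesy and E. Tsekanovskii, Math. Nachr. {\bf 218}, 61 (2000).

\bibitem{CG} K. Clancey and I. Gohberg, {\em Factorization of Matrix Functions
and Singular Integral Operators} (Birkh\"auser, 1981).

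\end{thebibliography}
\end{document}
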